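\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathscr X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\BAR}{\mathrm{Bar}}

\title[Iterated integrals on the relative disk mapping space]{Iterated Integrals on the Relative Disk Mapping Space without Connectivity Assumptions}
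\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth map $f\colon N\to M$ determines a space $\X$ of disks in $M$ whose boundaries are lifted to $N$. Wang and Yuan constructed an iterated integral map $J$ from an open-closed Hochschild complex to the forms on $\X$. They proved that $J$ is a quasi-isomorphism when $N$ is simply connected and $M$ is contractible or a 2-connected rational odd sphere. We extend $J$ to a quasi-isomorphism onto the de Rham algebra of each component of $\X$, for every smooth map between connected manifolds. No condition on $\pi_1$ or $\pi_2$ and no finiteness condition is needed. For simply connected manifolds of finite type the model reduces to an iterated bar construction on $\Omega(M)$ and $\Omega(N)$, and we determine exactly when $J$ itself is a quasi-isomorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
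\tableofcontents

\section{Introduction}

Chen's iterated integrals \cite{Chen} compute the cohomology of the free loop space of a simply connected manifold $N$ from the Hochschild complex of its algebra of forms $\Omega(N)$. Wang and Yuan \cite{WY} recently took up the relative problem. For a smooth map $f\colon N\to M$ they consider the \emph{relative disk mapping space}
\[
\X=\{(\Phi,\gamma)\mid \Phi\colon\D\to M,\ \gamma\colon S^1\to N\text{ smooth},\ \Phi(e^{2\pi it})=f(\gamma(t))\}.
\]
By integrating over points in the disk and on its boundary, they obtain a cochain map
\[
J\colon C(\Omega(M);\Omega(N))\longrightarrow\Omega(\X)
\]
from the open-closed Hochschild complex of $f$. Their main theorem \cite[Theorem 1.2]{WY} says that $J$ is a quasi-isomorphism if $N$ is simply connected of finite type and $M$ is either contractible or 2-connected and rationally an odd sphere. They leave open the case of a general 2-connected $M$ and the case of a non-simply connected $N$ \cite[Remark 1.3(2)]{WY}.

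\medskip
\textbf{Question:} \textit{Does $J$ extend to an iterated integral model of $\X$ for every $f$?}
\medskip

We show that it does. Throughout, manifolds are connected, second countable and without boundary, and cohomology has real coefficients. A manifold has \emph{finite type} if its cohomology is finite dimensional. We put
\[
Q=\operatorname{coker}\big(f_*\colon\pi_2(N)\to\pi_2(M)\big),\qquad V=Q\otimes\R .
\]
There are three obstacles, and the construction has one ingredient for each.
\begin{itemize}
\item[(i)] The complex $C(\Omega(M);\Omega(N))$ does not use the wedge product on $M$. We sweep out the disk by the chords ending at $1\in\partial\D$ and place ordered points on each chord. The product then appears when two such points collide.
\item[(ii)] Forms on $M$ and $N$ see little of the fundamental groups. We lift the marked points to the universal covers.
\item[(iii)] When $V\neq0$, ordinary iterated integrals do not isolate a component of $\X$. We allow coefficients that are polynomials in the $V$-valued area swept out by the chords.
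\end{itemize}

\begin{thm}[Theorem \ref{thm:general}]\label{thmA}
Let $f\colon N\to M$ be any smooth map and $\X_\beta$ any path component of $\X$. There is a commutative differential graded algebra (cdga) $\cC_\beta$, made of forms with flat coefficients on covering spaces of the manifolds $M^\ell\times N^{k+1}$, and an iterated integral map
\[
\cJ_\beta\colon\cC_\beta\longrightarrow\Omega(\X_\beta)
\]
which is a quasi-isomorphism of cdgas. The restriction of $J$ to $\X_\beta$ factors through $\cJ_\beta$. If $V=0$, the coefficients are trivial and no auxiliary forms are chosen.
\end{thm}

Since $\Omega(\X)=\prod_\beta\Omega(\X_\beta)$, this gives a model of all of $\X$. The theorem applies, for example, to every connected Lagrangian submanifold of every symplectic manifold.

For simply connected manifolds, $\Omega(M)$ and $\Omega(N)$ suffice. Write $[1]$ for lowering degrees by one, $T$ for the tensor space, and an overline for the quotient by the unit. In \S\ref{ss:tensor} we define a natural cdga structure on
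\[
\cB(f)=\bigoplus_{p\ge0}\Omega(N)\otimes\Big(\overline{\Omega(N)\otimes T\big(\overline{\Omega(M)}[1]\big)}[1]\Big)^{\otimes p}
\]
and factor $J$ as $C(\Omega(M);\Omega(N))\xrightarrow{\iota}\cB(f)\xrightarrow{\cJ}\Omega(\X)$.

\begin{thm}[Theorem \ref{thm:tensor}]\label{thmB}
Let $M$ and $N$ be simply connected of finite type. Then $\cJ\colon\cB(f)\to\Omega(\X)$ is a quasi-isomorphism if and only if $\pi_2(N)\to\pi_2(M)$ is onto. In particular it is one for every 2-connected $M$. In general, adjoining $\dim V$ exterior generators to $\cB(f)$ gives a model of any given component of $\X$.
\end{thm}

Enlarging the complex of Wang and Yuan cannot be avoided.

\begin{thm}[Theorem \ref{thm:sharp}]\label{thmC}
Let $M$ and $N$ be simply connected of finite type. Then $J$ is a quasi-isomorphism if and only if $\pi_2(N)\to\pi_2(M)$ is onto and $M$ has the real cohomology of a point or of an odd-dimensional sphere.
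\end{thm}

The ``if'' part contains \cite[Theorem 1.2]{WY}. It also allows targets that are not 2-connected, such as $SU(3)/SO(3)$.

The closest earlier work is the following. Getzler and Jones \cite{GJ} treat $N=\pt$ with $M$ 2-connected. Patras and Thomas \cite{PT} and Ginot, Tradler and Zeinalian \cite{GTZ} model the space of maps from a $k$-dimensional complex to a $k$-connected target by a higher Hochschild complex. Our $\cB(f)$ is a relative version of such a complex, and the 2-connected case of Theorem \ref{thmB} is close to their results. Ingredient (ii) follows an idea of Irie, which Wang \cite{Wang} and Rivera and Wang \cite{RW} developed for path and loop spaces. Selecting a component by fixing the values of degree zero generators goes back to the Sullivan models of Haefliger \cite{Hae} and Brown and Szczarba \cite{BS} for nilpotent targets. Ingredient (iii) is related to Dwyer's work \cite{Dw} on the Eilenberg--Moore spectral sequence over a non-simply connected base. To our knowledge, the model for arbitrary $f$ and the two necessary and sufficient conditions are new.

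\begin{rem}
We note what is not proved here.
\begin{enumerate}
\item Wang and Yuan suggest generalizing \cite{GJ} by means of forms on mixed configuration spaces. The chords let us bypass those spaces, and we construct no such forms.
\item The chords single out a boundary point, and we do not treat the circle action.
\item Theorem \ref{thmC} classifies only the simply connected pairs for which $J$ is a quasi-isomorphism.
\end{enumerate}
\end{rem}

Section \ref{s:prelim} sets up iterated integrals along the fibers of a fibration and proves two comparison lemmas. Section \ref{s:model} constructs the models and relates them to $J$. Section \ref{s:general} proves Theorem \ref{thmA}, and Section \ref{s:simply} proves Theorems \ref{thmB} and \ref{thmC}.

\section{Iterated integrals along fibers}\label{s:prelim}

We use differentiable spaces, forms and fiber integration as in \cite{Chen} and \cite[\S3]{WY}. A plot of a space of smooth maps is a family that is jointly smooth. Fiber coordinates are written on the left.

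\subsection{Simplicial algebras}
Let $K_\bullet$ be a simplicial cochain complex. Let $\overline K_p$ be the quotient of $K_p$ by the degenerate elements; it is a natural direct summand of $K_p$. With $e_p$ a symbol of degree $-p$, the \emph{realization} is
\[
|K_\bullet|=\bigoplus_{p\ge0}e_p\otimes\overline K_p,\qquad
D(e_p\otimes w)=\sum_{j=0}^p(-1)^{j+1}e_{p-1}\otimes d_jw+(-1)^pe_p\otimes dw .
\]
We use two standard facts.
\begin{itemize}
\item[(F)] A map of complexes that preserves exhaustive filtrations $F_0\subset F_1\subset\cdots$ is a quasi-isomorphism if it is one on the graded pieces. In particular, realization preserves levelwise quasi-isomorphisms.
\item[(EZ)] The shuffle map $|K_\bullet|\otimes|K'_\bullet|\to|K_\bullet\otimes K'_\bullet|$, taken with Koszul signs, is a homotopy equivalence. The same holds for tensor products over a fixed cdga.
\end{itemize}
The shuffle map makes the realization of a simplicial cdga into a cdga.

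\subsection{Fiberwise paths}\label{ss:paths}
Let $E\to W$ be a map with sections $\sigma_0,\sigma_1$, and let $E^p$ be its $p$-th fiber power, with $E^0=W$. For a point $(b_1,\dots,b_p)$ over $u\in W$, put $b_0=\sigma_0(u)$ and $b_{p+1}=\sigma_1(u)$. Then $E^\bullet$ is a cosimplicial space: the $j$-th coface repeats $b_j$, and the codegeneracies omit a coordinate.

Suppose $X$ parametrizes paths in the fibers of $E$ from $\sigma_0$ to $\sigma_1$. Evaluation gives maps $\Ev\colon\Delta^p\times X\to E^p$, where $\Delta^p=\{0\le t_1\le\dots\le t_p\le1\}$ is oriented by $dt_1\cdots dt_p$. In the smooth setting we define
\begin{equation}\label{eq:I}
I\colon|\Omega(E^\bullet)|\to\Omega(X),\qquad I(e_p\otimes w)=(-1)^{p(p-1)/2}\int_{\Delta^p}\Ev^*w .
\end{equation}
Stokes' formula \cite[Theorem 3.7]{WY} shows that $I$ is a cochain map. The shuffle decomposition of $\Delta^p\times\Delta^{p'}$ shows that it is multiplicative.

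For topological spaces, let $C^*$ denote normalized singular cochains. The slant product with $\Delta^p$, formed with the shuffle triangulation and the matching sign, gives a cochain map $I\colon|C^*(E^\bullet)|\to C^*(X)$. By Fubini's theorem, integration over smooth simplices intertwines the two maps $I$. Both are also defined with coefficients in a local system on $W$.

\subsection{The de Rham theorem}
Our coefficient spaces may be infinite dimensional, so we fix conventions. A form with values in $V$ is locally a finite sum of scalar forms times vectors. A form with values in a dual space $K^*$ is a linear map from $K$ to scalar forms. The same conventions apply locally to local systems. In both cases the Poincar\'e lemma holds.

Let $\mathscr Y_p$ be the space of tuples $(x,y_1,c_1,\dots,y_p,c_p)$, where $x,y_i\in N$ and $c_i$ is a smooth path in $M$ from $f(y_i)$ to $f(x)$. We give $\X$ and $\mathscr Y_p$ the $C^\infty$ topology. A subscript ``top'' denotes the corresponding space of continuous maps.

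\begin{lem}\label{lem:deRham}
Let $X$ be a connected covering space of a component of $\X$ or of $\mathscr Y_p$. Then $X\to X_\tp$ is a weak equivalence. For every local system $L$ as above, the maps
\[
\Omega(X;L)\longrightarrow C^*_{\mathrm{smooth}}(X;L)\longleftarrow C^*(X_\tp;L)
\]
are quasi-isomorphisms.
\end{lem}

\begin{proof}
Embed $M\subset\R^m$ and $N\subset\R^n$, with tubular retractions $r_M$ and $r_N$. For $u\colon S^1\to\R^m$ put $\mathcal Eu(re^{2\pi it})=\chi(r)u(t)$, where $\chi$ is smooth, vanishes near $0$ and has $\chi(1)=1$. The formula
\[
(\Phi,\gamma)\mapsto\Big(r_M\circ\big(\Phi+\mathcal E(f\circ r_N\circ\gamma-\Phi|_{S^1})\big),\ r_N\circ\gamma\Big)
\]
retracts an open subset $O_\tp$ of $C^0(\D,\R^m)\times C^0(S^1,\R^n)$ onto $\X_\tp$. It also smoothly retracts the set $O$ of smooth elements of $O_\tp$ onto $\X$. For $\mathscr Y_p$ one does the same, correcting the endpoints of each $c_i$ by an affine function.

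Coverings and local systems pull back along the retractions. A retract of a weak equivalence or of a quasi-isomorphism is again one. So it suffices to treat coverings of $O$.

Palais \cite{Pal} shows that a continuous dense linear inclusion of metrizable locally convex spaces restricts to a homotopy equivalence over every open subset. Hence $O\to O_\tp$ is a weak equivalence. A connected covering of a component of $O$ is a second countable manifold modelled on a nuclear Fr\'echet space, so it has smooth partitions of unity \cite[16.10]{KM}. It has a basis of convex open sets, on which forms, smooth cochains and singular cochains all have the cohomology of a point. The sheaf-theoretic proof of de Rham's theorem therefore applies.
\end{proof}

\subsection{A fiberwise Eilenberg--Moore lemma}
The next lemma is a form of the theorem of Adams \cite{Ad} and Eilenberg and Moore \cite{EM}. We include a proof because we need it without finiteness assumptions.

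\begin{lem}\label{lem:EM}
Let $E\to W$ be a Serre fibration with simply connected fibers and sections $\sigma_0,\sigma_1$. Let $\mathcal P$ be the space of all continuous paths in the fibers from $\sigma_0$ to $\sigma_1$. For every local system $L$ of real vector spaces on $W$, the map $I\colon|C^*(E^\bullet;L)|\to C^*(\mathcal P;L)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Call a functor $K$ from spaces over $W$ to complexes a \emph{theory} if its cohomology is weak homotopy invariant, satisfies Mayer--Vietoris, takes disjoint unions to products, and vanishes below a fixed degree. The skeletal filtration gives a theory a convergent spectral sequence
\begin{equation}\label{eq:AHSS}
H^i\big(W;H^j(K(u))\big)\Longrightarrow H^{i+j}(K(W)),
\end{equation}
where the coefficients are the local system of values at points $u\in W$. The cochains of the pullback of a Serre fibration over $W$ form a theory. Cones of natural maps and natural direct summands of theories are theories.

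In particular $\overline{C^*(E^q;L)}$ is a theory. By the K\"unneth formula, its cohomology at $u$ is $\Hom(\widetilde H_*(E_u)^{\otimes q},L_u)$, which vanishes below degree $2q$. By \eqref{eq:AHSS}, the complex $e_q\otimes\overline{C^*(E^q;L)}$ has no cohomology below degree $q$, over any space mapping to $W$. Thus in each degree the cohomology of $|C^*(E^\bullet;L)|$ is that of a finite truncation, which does not depend on the space. So the cone $K$ of $I$ is a theory. By \eqref{eq:AHSS} it suffices to prove the lemma when $W$ is a point.

Let $Z$ be simply connected and $z_0\in Z$. Consider the trivial fibration $Z\times Z\to Z$, with the constant section $z_0$, the diagonal section, and constant coefficients. Here $\mathcal P$ is contractible and $E^\bullet$ has an extra codegeneracy, so $K(Z)$ is acyclic. The local systems $H^j(K(z))$ on $Z$ are constant. If $j$ were the least degree in which one is nonzero, \eqref{eq:AHSS} would give $H^j(K(Z))\neq0$. So $K(z)$ is acyclic for every $z\in Z$, as required.
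\end{proof}

\section{The relative disk mapping space and the extended iterated integral map}\label{s:model}

\subsection{Sweeping the disk by chords}\label{ss:chords}
Lift $f$ to a map $\tilde f\colon\widetilde N\to\widetilde M$ of universal covers. The group $\pi=\pi_1(N)$ acts on $\widetilde N$, and on $\widetilde M$ through $f_*$, and $\tilde f$ is equivariant.

Let $\widetilde\X\to\X$ be the principal $\pi$-covering that records a lift $x\in\widetilde N$ of $\gamma(0)$. A point of $\widetilde\X$ determines lifts $\tilde\gamma\colon[0,1]\to\widetilde N$ and $\widetilde\Phi\colon\D\to\widetilde M$ with $\tilde\gamma(0)=x$ and $\widetilde\Phi(e^{2\pi it})=\tilde f\tilde\gamma(t)$. Fix a component $\widetilde\X_\beta$ over $\X_\beta$ and let $G\subset\pi$ be its stabilizer, so that $\X_\beta=\widetilde\X_\beta/G$. On this component $\tilde\gamma(1)=gx$ for a fixed $g\in\pi$. The element $g$ commutes with $G$. It fixes $\widetilde\Phi(1)$, so it acts trivially on $\widetilde M$.

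Define
\[
Y=\{(x,y,c)\mid x,y\in\widetilde N,\ c\colon[0,1]\to\widetilde M\text{ smooth},\ c(0)=\tilde fy,\ c(1)=\tilde fx\}.
\]
We regard $Y$ as a space over $\widetilde N$ through $x$. It has the sections $\sigma_0(x)=(x,x,\mathrm{const})$ and $\sigma_1(x)=(x,gx,\mathrm{const})$. The map $Y_\tp\to\widetilde N$ is a fibration whose fiber $F$ is the homotopy fiber of $\tilde f$. The space $F$ is connected. Because $\widetilde N$ is simply connected and there is a section,
\[
\pi_1(Y)=\pi_1(F)=\pi_2(\widetilde M,\widetilde N)=H_2(\widetilde M,\widetilde N;\mathbb Z)=Q .
\]
The last descriptions give the action of $\pi$ on $Q$ and $V$.

Let $\widehat Y$ be the universal cover of $Y$. The fiber of $\widehat Y_\tp\to\widetilde N$ is the universal cover $\widehat F$ of $F$. Choose a lift $\hat\sigma_0$ of $\sigma_0$, and lift the action of $\pi$ to $\widehat Y$ by requiring $\hat\sigma_0$ to be equivariant.

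The chords are parametrized by
\[
h\colon[0,1]^2\to\D,\qquad h(t,s)=(1-s)e^{2\pi it}+s .
\]
This map collapses the sides $t=0$, $t=1$ and $s=1$ to the point $1$, and is injective elsewhere. A point of $\widetilde\X_\beta$ gives a path
\begin{equation}\label{eq:sweep}
t\longmapsto\big(x,\ \tilde\gamma(t),\ \widetilde\Phi(h(t,\cdot))\big)
\end{equation}
in a fiber of $Y$, from $\sigma_0(x)$ to $\sigma_1(x)$. Lift it to $\widehat Y$, starting at $\hat\sigma_0(x)$. It ends on some lift $\hat\sigma_1$ of $\sigma_1$. Since $\widetilde\X_\beta$ is connected and preserved by $G$, the lift $\hat\sigma_1$ does not depend on the point and is $G$-equivariant.

\begin{lem}\label{lem:paths}
The lift of \eqref{eq:sweep} identifies $(\X_\beta)_\tp$ with the space of fiberwise paths in $\widehat Y_\tp/G\to\widetilde N/G$ from $\hat\sigma_0$ to $\hat\sigma_1$.
\end{lem}

\begin{proof}
As $h$ is a quotient map, \eqref{eq:sweep} identifies the part of $\widetilde\X_\tp$ where $\tilde\gamma(1)=gx$ with the space of fiberwise paths in $Y_\tp$ from $\sigma_0$ to $\sigma_1$. The paths whose lifts join $\hat\sigma_0$ to $\hat\sigma_1$ form a union of components. This union is connected, because $\widetilde N$ is connected and $\widehat F$ is simply connected. So it equals $(\widetilde\X_\beta)_\tp$. Now divide by $G$.
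\end{proof}

\subsection{The area function}
We indicate pullbacks by substitution. For instance, $\omega(x,\tilde fy)$ is the pullback of $\omega$ along $(x,y)\mapsto(x,\tilde fy)$.

\begin{lem}\label{lem:area}
There are $\pi$-equivariant forms $\omega\in\Omega^2(\widetilde N\times\widetilde M;V)$ and $\eta\in\Omega^1(\widetilde N\times\widetilde N;V)$ with
\[
d\omega=0,\qquad d\eta=\omega(x,\tilde fy),\qquad \omega(x,\tilde fx)=0,\qquad\eta(x,x)=0,
\]
such that the closed $1$-form $\theta=\int_{s\in[0,1]}\omega(x,c(s))+\eta(x,y)$ on $Y$ has period map $Q\to V$ equal, up to sign, to $q\mapsto q\otimes1$.
\end{lem}

\begin{proof}
The map of manifolds $(\widetilde N\times\widetilde N)/\pi\to(\widetilde N\times\widetilde M)/\pi$ is an isomorphism on fundamental groups. The relative homology of the universal covers vanishes below degree $2$ and equals $Q$ in degree $2$. Hence the relative $H^2$ with coefficients in the local system $V$ is $\Hom_\pi(Q,V)$.

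Represent the class of $q\mapsto q\otimes1$ by a relative de Rham cocycle $(\omega,\eta)$. This gives the first two equations. To obtain the other two, subtract the forms $\omega(x,\tilde fx)$ and $\eta(x,x)$, pulled back from the first factor. This does not change the restrictions to fixed $x$.

By Stokes' formula $d\theta=\omega(x,\tilde fx)-\omega(x,\tilde fy)+d\eta=0$. The period of $\theta$ along a loop in $F$ is, up to sign, the value of $(\omega,\eta)$ on the corresponding relative $2$-cycle.
\end{proof}

Fix such a pair; when $V=0$ it is zero. Since $\sigma_0^*\theta=0$, there is a unique function
\[
a\colon\widehat Y\to V,\qquad da=\theta,\qquad a\circ\hat\sigma_0=0 .
\]
By uniqueness, $a$ is $\pi$-equivariant. Along the lift of \eqref{eq:sweep}, its value $a(t)$ is the area swept out by the chords up to time $t$. Put $\phi=a\circ\hat\sigma_1\colon\widetilde N\to V$. This function is $G$-equivariant and satisfies $d\phi=\eta(x,gx)$.

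\subsection{The algebra $\cC_\beta$ and the map $\cJ_\beta$}
For $p,q\ge0$ let
\[
X^{p,q}=\widetilde N\times(\widetilde N\times\widetilde M^q)^p,
\]
with coordinates $x$, $y_i$ and $m_{ij}$ for $1\le i\le p$ and $1\le j\le q$. The quotient $X^{p,q}/G$ by the diagonal action is a covering space of $M^{pq}\times N^{p+1}$. For fixed $p$, the manifolds $X^{p,\bullet}$ form the cosimplicial space of \S\ref{ss:paths} for the trivial bundle over $\widetilde N^{p+1}$ with fiber $\widetilde M^p$ and sections
\[
m_{i,0}=\tilde fy_i,\qquad m_{i,q+1}=\tilde fx .
\]
The space of smooth fiberwise paths for this bundle is the fiber power $Y^p$. The $V$-valued elements
\[
\vartheta_i=e_1\otimes\omega(x,m_{i1})+e_0\otimes\eta(x,y_i)\qquad(1\le i\le p)
\]
of $|\Omega(X^{p,\bullet})|$ are equivariant cocycles of degree $1$. Their images $I\vartheta_i$ are the pullbacks $\theta_i$ of $\theta$ from the factors of $Y^p$.

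For a vector space $K$, let $\Pol_n(V^p;K)=\Hom\big(\bigoplus_{j\le n}S^j(V^p),K\big)$. We view it as the space of polynomial maps $V^p\to K$ of degree at most $n$, in variables $v_1,\dots,v_p\in V$. Put $\Pol=\bigcup_n\Pol_n$, and define
\[
\cR_p=\big|\,q\mapsto\Pol\big(V^p;\Omega(X^{p,q})\big)^G\,\big|,\qquad\text{with differential}\quad D+\sum_{i=1}^p\vartheta_i\cdot\partial_{v_i}.
\]
In a basis of $V$, the operator $\vartheta_i\cdot\partial_{v_i}$ is the sum of the partial derivatives multiplied on the left by the components of $\vartheta_i$. The sum is locally finite on each $X^{p,q}$. The operator is a derivation and lowers the polynomial degree. The total differential squares to zero because the $\vartheta_i$ are odd cocycles. Thus $\cR_p$ is a cdga.

Call $(y_i,m_{i1},\dots,m_{iq},v_i)$ the $i$-th \emph{column}. Define columns $0$ and $p+1$ to be
\[
(x,\tilde fx,\dots,\tilde fx,0)\qquad\text{and}\qquad(gx,\tilde fx,\dots,\tilde fx,\phi(x)).
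\]
Repeating and omitting columns, as in \S\ref{ss:paths}, defines faces and degeneracies on $\cR_\bullet$ by pullback. They commute with the faces and degeneracies in $q$, since $\tilde f(gx)=\tilde fx$. They preserve $G$-invariance, since $G$ commutes with $g$ and $\phi$ is equivariant. They commute with the differential by the chain rule, since $\vartheta$ restricts to $0$ on column $0$ and to $d\phi$ on column $p+1$. So $\cR_\bullet$ is a simplicial cdga.

Let $a_i$ be the function $a$ on the $i$-th factor of the fiber power $\widehat Y^p$. Define
\[
\Psi_p\colon\cR_p\to\Omega(\widehat Y^p)^G=\Omega(\widehat Y^p/G),\qquad\Psi_p(w)=(Iw)(a_1,\dots,a_p).
\]
This makes sense because $a$ locally takes values in a finite-dimensional subspace. It is a cdga map because $I$ is one and $da_i=I\vartheta_i$. It is simplicial, for the sections $\hat\sigma_0$ and $\hat\sigma_1$, because $a\circ\hat\sigma_0=0$ and $a\circ\hat\sigma_1=\phi$.

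\begin{defn}
Put $\cC_\beta=|\cR_\bullet|$. The cdga map $\cJ_\beta$ is the composite
\[
\cC_\beta\xrightarrow{\ |\Psi|\ }|\Omega(\widehat Y^\bullet/G)|\xrightarrow{\ I\ }\Omega(\X_\beta),
\]
where $I$ is the map \eqref{eq:I} for the lifted paths \eqref{eq:sweep}.
\end{defn}

Explicitly,
\[
\cJ_\beta(e_p\otimes e_q\otimes w)=\pm\int_{\Delta^p\times\Delta^q}(\Ev^*w)\big(a(t_1),\dots,a(t_p)\big),
\]
where $\Ev$ is given by $x=\tilde\gamma(0)$, $y_i=\tilde\gamma(t_i)$ and $m_{ij}=\widetilde\Phi(h(t_i,s_j))$.

\subsection{The algebra $\cB(f)$}\label{ss:tensor}
We now use tensor products in place of forms on products, and omit the coverings and polynomials. Let
\[
R=\big|\,q\mapsto\Omega(N)\otimes\Omega(N)\otimes\Omega(M)^{\otimes q}\,\big|,
\]
where the factors correspond to $x,y,m_1,\dots,m_q$ and the faces are as above. This two-sided bar construction is an $\Omega(N)$-algebra through the factor $x$. It has an augmentation $R\to\Omega(N)$, which sets $y=x$ for $q=0$ and vanishes for $q>0$.

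Let $R_p$ be the $p$-th tensor power of $R$ over $\Omega(N)$. The inner faces of $R_\bullet$ multiply adjacent factors, the outer faces apply the augmentation, and the degeneracies insert units. Define
\[
\cB(f)=|R_\bullet| .
\]
Its underlying space is the one displayed in the introduction. For $M=\pt$ it is the Hochschild complex of $\Omega(N)$. For $N=\pt$ it is the twice iterated bar construction of $\Omega(M)$.

Pulling back the $i$-th factor to the $i$-th column and multiplying gives cdga maps $R_p\to\cR_p$. They are simplicial, since forms pulled back from $N$ are invariant under $g$. We obtain $\kappa\colon\cB(f)\to\cC_\beta$. The maps $\cJ_\beta\kappa$ do not involve $a$, and together they define a cdga map $\cJ\colon\cB(f)\to\Omega(\X)$.

\subsection{Comparison with $J$}
As in \cite{WY}, write $|\mu|=\deg\mu-2$ for $\mu\in\Omega(M)$ and $|\nu|=\deg\nu-1$ for $\nu\in\Omega(N)$. Let $\cH=|\Omega(N)^{\otimes(\bullet+1)}|$, which is the subalgebra of $\cB(f)$ with no factors from $\Omega(M)$. The Hochschild complex of $\Omega(N)$ is identified with $\cH$ by
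\[
\nu_0\otimes\dots\otimes\nu_k\longmapsto(-1)^{k(k-1)/2+\sum_j(k-j)|\nu_j|}\,e_k\otimes\nu_0(x)\nu_1(y_1)\cdots\nu_k(y_k).
\]
Under this identification, the operator that inserts $\nu$ in every position after $\nu_0$, with the Koszul sign for passing $\nu_0,\dots,\nu_i$, becomes left multiplication by $(-1)^{|\nu|+1}e_1\otimes\nu(y_1)$. The formulas of \cite[\S2.3]{WY} therefore say that the open-closed Hochschild complex is the cdga
\begin{equation}\label{eq:OC}
C(\Omega(M);\Omega(N))=S\big(\overline{\Omega(M)}[2]\big)\otimes\cH,\qquad b\mu=-d\mu+(-1)^{|\mu|}e_1\otimes(f^*\mu)(y_1).
\end{equation}
By Fubini's theorem, the map $J$ of \cite[\S5.3]{WY} is the algebra map that equals \eqref{eq:I} on $\cH$ and sends $\mu$ to $(-1)^{|\mu|+1}\int_\D\Phi^*\mu$.

\begin{prop}\label{prop:iota}
The $\cH$-algebra map $\iota\colon C(\Omega(M);\Omega(N))\to\cB(f)$ defined by
\[
\iota(\mu)=(-1)^{|\mu|}\,e_1\otimes e_1\otimes\mu(m_1)
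\]
is a cochain map, and $\cJ\circ\iota=J$.
\end{prop}

\begin{proof}
The element $\iota(1)$ is degenerate, so $\iota$ is well defined. The two faces in the outer direction vanish on $e_1\otimes\mu$. Hence
\[
D(e_1\otimes e_1\otimes\mu)=e_1\otimes e_1\otimes d\mu+e_1\otimes e_0\otimes\big((f^*\mu)(y)-(f^*\mu)(x)\big).
\]
The term with $(f^*\mu)(x)$ is degenerate. Comparing with \eqref{eq:OC} gives $D\iota(\mu)=\iota(b\mu)$.

The maps $\cJ\iota$ and $J$ are multiplicative and agree on $\cH$. Finally, $\cJ(e_1\otimes e_1\otimes\mu)$ is the integral of $(\Phi h)^*\mu$ over the square oriented by $ds\wedge dt$. For this orientation $h$ is an orientation reversing diffeomorphism on the interior. So $\cJ\iota(\mu)=(-1)^{|\mu|+1}\int_\D\Phi^*\mu$.
\end{proof}

\section{The quasi-isomorphism theorem}\label{s:general}

\begin{thm}[Theorem \ref{thmA}]\label{thm:general}
For every smooth map $f\colon N\to M$ and every component $\X_\beta$, the map $\cJ_\beta\colon\cC_\beta\to\Omega(\X_\beta)$ is a quasi-isomorphism of cdgas, and $\cJ_\beta\circ\kappa\circ\iota=J|_{\X_\beta}$.
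\end{thm}

The last identity is Proposition \ref{prop:iota}. For the rest we apply Lemma \ref{lem:EM} twice, first along the chords and then across them. The second application needs simply connected fibers, and $F$ has fundamental group $Q$. The polynomial coefficients have the effect of replacing $F$ by $\widehat F$, as we show first.

\subsection{Polynomial coefficients}
Let $Q$ act on $\Pol_n(V;\R)$ by translations.

\begin{lem}\label{lem:poly}
For any abelian group $Q$, we have $H^0(Q;\Pol_n(V;\R))=\R$. For $i>0$ the map $H^i(Q;\Pol_n(V;\R))\to H^i(Q;\Pol_{n+1}(V;\R))$ is zero.
\end{lem}

\begin{proof}
The image of $Q$ spans $V$, so an invariant polynomial is constant. Let $S=S(V)$, with augmentation ideal $\mathfrak m$. By Taylor expansion, $\Pol_n(V;\R)$ is dual to $S/\mathfrak m^{n+1}$, on which $q\in Q$ acts as multiplication by $\exp(q\otimes1)$. It suffices to show that
\[
H_i(Q';S/\mathfrak m^{n+2})\to H_i(Q';S/\mathfrak m^{n+1})
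\]
vanishes for $i>0$ and each finitely generated $Q'\subset Q$, since homology commutes with directed unions.

The finite torsion subgroup of $Q'$ acts trivially and does not affect real homology. So we may assume that $Q'$ has a basis $q_1,\dots,q_r$. These elements are linearly independent in $V$. The homology of $Q'$ is the Koszul homology of the elements $\exp(q_j)-1$. They differ from the $q_j$ by units in the completion of $S$. Hence we may use the Koszul complex of $q_1,\dots,q_r$, compatibly for all $n$.

That complex is graded by polynomial degree, and over $S$ it is exact in positive homological degrees. Over $S/\mathfrak m^{n+2}$, its homology in positive degrees is therefore concentrated in polynomial degree $n+1$. This part maps to zero in $S/\mathfrak m^{n+1}$.
\end{proof}

The next lemma is an instance of an observation of Gottlieb \cite{Got}.

\begin{lem}\label{lem:deck}
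The deck group $Q$ acts trivially on $H_*(\widehat F)$.
\end{lem}

\begin{proof}
The based loop space of $\widetilde M$ acts on $F$ up to homotopy, by concatenation. Its fundamental group $\pi_2(M)$ maps onto $\pi_1(F)=Q$. So for each $q\in Q$ there is a homotopy from $\mathrm{id}_F$ to itself along which the base point traces $q$. Its lift to $\widehat F$ is a homotopy from the identity to the deck transformation $q$.
\end{proof}

Let $\mathcal S_p$ be the complex $\Pol(V^p;\Omega(Y^p))^G$ with differential $d+\sum_i\theta_i\cdot\partial_{v_i}$.

\begin{prop}\label{prop:cover}
The map $\mathcal S_p\to\Omega(\widehat Y^p/G)$, $w\mapsto w(a_1,\dots,a_p)$, is a quasi-isomorphism.
\end{prop}

\begin{proof}
Pull $w$ back to $\widehat Y^p$ and replace it by $w'(v)=w(v_1+a_1,\dots,v_p+a_p)$. This turns the differential into $d$. It identifies the part of $\mathcal S_p$ of polynomial degree at most $n$ with $\Omega(Y^p/G;L_n)$. Here $L_n$ is the local system with fiber $\Pol_n(V^p;\R)$, on which $G$ acts through its linear action on $V^p$, and $Q^p$ acts by translation by minus the periods. Our map becomes pullback to $\widehat Y^p/G$ followed by evaluation at $v=0$. By Lemma \ref{lem:deRham}, we must show that
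\begin{equation}\label{eq:colim}
\varinjlim_n H^*(Y^p_\tp/G;L_n)\longrightarrow H^*(\widehat Y^p_\tp/G)
\end{equation}
is an isomorphism.

Call a direct sequence of vector spaces or local systems \emph{null} if each term maps to zero in some later term. Null sequences are closed under subobjects, quotients and extensions. Additive functors preserve them, and their colimits vanish. Call a map of sequences an \emph{equivalence} if its kernel and cokernel are null.

Both spaces in \eqref{eq:colim} fiber over $\widetilde N/G$, with fibers $F^p$ and $\widehat F^p$. By Lemma \ref{lem:deck}, the Cartan--Leray spectral sequence for $H^*(F^p;L_n)$ has
\[
E_2^{i,j}=\Hom\big(H_j(\widehat F^p;\R),\,H^i(Q^p;L_n)\big).
\]
Apply Lemma \ref{lem:poly} to $Q^p$. As $n$ varies, these terms form null sequences for $i>0$, and they equal $H^j(\widehat F^p)$ for $i=0$. So the edge maps $H^j(F^p;L_n)\to H^j(\widehat F^p)$ form an equivalence. These are the maps induced on the fibers by \eqref{eq:colim}.

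By the long exact sequences, the functors $H^i(\widetilde N/G;-)$ preserve equivalences. Hence we have an equivalence on the $E_2$ pages of the Serre spectral sequences over $\widetilde N/G$. Both lie in the first quadrant, so we have an equivalence on the abutments in each degree. Passing to the colimit proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
The map $\Psi_p$ is the composite of $I\colon\cR_p\to\mathcal S_p$ and the map of Proposition \ref{prop:cover}. Filter $\cR_p$ and $\mathcal S_p$ by polynomial degree. On the $n$-th graded piece the twisting terms disappear, and $I$ becomes
\[
\big|\,q\mapsto\Omega(X^{p,q}/G;L)\,\big|\longrightarrow\Omega(Y^p/G;L),
\]
where $L$ is the local system on $\widetilde N^{p+1}/G$ with fiber $(S^n(V^p))^*$. This is the iterated integral map of the bundle
\[
(\widetilde N^{p+1}\times\widetilde M^p)/G\longrightarrow\widetilde N^{p+1}/G,
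\]
whose fiber $\widetilde M^p$ is simply connected. By de Rham's theorem and Lemmas \ref{lem:deRham} and \ref{lem:EM}, it is a quasi-isomorphism. By (F) and Proposition \ref{prop:cover}, each $\Psi_p$ is a quasi-isomorphism. Hence so is $|\Psi|$.

The fibration $\widehat Y_\tp/G\to\widetilde N/G$ has the simply connected fiber $\widehat F$. By Lemma \ref{lem:paths}, its space of fiberwise paths is $(\X_\beta)_\tp$. Lemmas \ref{lem:deRham} and \ref{lem:EM} now show that $I\colon|\Omega(\widehat Y^\bullet/G)|\to\Omega(\X_\beta)$ is a quasi-isomorphism. Therefore $\cJ_\beta=I\circ|\Psi|$ is a quasi-isomorphism. \qed

\section{The simply connected case}\label{s:simply}

In this section $M$ and $N$ are simply connected of finite type. Then $G$ is trivial, $\pi_0(\X)=Q$, and $V^*=H^2(M,N)$ has finite dimension $r$.

\subsection{Quasi-isomorphism results for $\cJ$}
Choose pairs $(\omega^i,\eta^i)\in\Omega^2(M)\times\Omega^1(N)$, with $d\omega^i=0$ and $d\eta^i=f^*\omega^i$, that represent a basis of $H^2(M,N)$. The elements
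\[
z^i=-e_1\otimes\big(e_1\otimes\omega^i(m_1)+e_0\otimes\eta^i(y)\big)\in\cB(f)
\]
are cocycles of degree $0$. The function $\cJ z^i=\int_\D\Phi^*\omega^i-\int_{S^1}\gamma^*\eta^i$ has a constant value $c^i$ on $\X_\beta$. Define
\[
\cB_\beta(f)=\cB(f)\otimes\Lambda(u^1,\dots,u^r),\qquad\deg u^i=-1,\qquad Du^i=z^i-c^i .
\]
Setting $\cJ u^i=0$ extends $\cJ$ to a cdga map $\cB_\beta(f)\to\Omega(\X_\beta)$.

\begin{thm}[Theorem \ref{thmB}]\label{thm:tensor}
\begin{enumerate}
\item For every $\beta$, the map $\cB_\beta(f)\to\Omega(\X_\beta)$ is a quasi-isomorphism.
\item If $Q=0$, then $\cJ\colon\cB(f)\to\Omega(\X)$ is a quasi-isomorphism. If $Q\ne0$, it is not surjective on $H^0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The chosen basis gives coordinates $v^1,\dots,v^r$ on $V$. In Lemma \ref{lem:area} we may take the forms with components $\omega^i(m)-\omega^i(fx)$ and $\eta^i(y)-\eta^i(x)$. Then $\phi$ is constant with components $-c^i$, and $e_1\otimes\vartheta^i=-\kappa(z^i)$ modulo degenerate elements. In $\cC_\beta$ we therefore have
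\[
D(e_1\otimes v^i)=\phi^i-e_1\otimes\vartheta^i=\kappa(z^i)-c^i .
\]
So $u^i\mapsto e_1\otimes v^i$ extends $\kappa$ to a cdga map $\cB_\beta(f)\to\cC_\beta$ over $\Omega(\X_\beta)$. By Theorem \ref{thm:general}, it suffices to show that this map is a quasi-isomorphism.

Filter the source by degree in the $u^i$ and the target by polynomial degree. Put $R'_p=|\Omega(X^{p,\bullet})|$, and let $P_p=S(V^*)^{\otimes p}$ be the simplicial bar construction of $S(V^*)$. The associated graded map is the composite
\[
|R_\bullet|\otimes\Lambda(u^1,\dots,u^r)\longrightarrow|R'_\bullet|\otimes|P_\bullet|\longrightarrow|R'_\bullet\otimes P_\bullet| .
\]
The second arrow is a quasi-isomorphism by (EZ). The map $\Lambda(u^1,\dots,u^r)\to|P_\bullet|$ is the usual quasi-isomorphism computing $\mathrm{Tor}^{S(V^*)}(\R,\R)$. Finally, $R_p\to R'_p$ factors as
\[
R_p\longrightarrow\big|\,q\mapsto\Omega(N)^{\otimes(p+1)}\otimes\Omega(M)^{\otimes pq}\,\big|\longrightarrow R'_p .
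\]
These two maps are quasi-isomorphisms, by (EZ) and by the K\"unneth theorem respectively. Now (F) proves (1).

(2) If $Q=0$, then $\X$ is connected and $r=0$, so (1) applies. If $Q\neq0$ and $r=0$, then $H^0(\cB(f))=\R$ by (1), while $\X$ is disconnected. If $r>0$, then $Q$ is infinite and $H^0(\X)=\R^Q$ has uncountable dimension. But $H(\cB(f))$ has countable dimension, as one sees by filtering by the number of tensor factors.
\end{proof}

\subsection{The map $\iota$ when $N$ is a point}
Write $\iota_\pt\colon S(\overline{\Omega(M)}[2])\to\cB(\pt\to M)$ for the map $\iota$ of the inclusion of a point.

\begin{lem}\label{lem:point}
The map $\iota_\pt$ is a quasi-isomorphism if and only if $M$ has the cohomology of a point or of an odd-dimensional sphere.
\end{lem}

\begin{proof}
Here $\X\simeq\Map_*(S^2,M)$. Let $\X_0$ be the component of the constant map, for which $c^i=0$. We have $\eta^i=0$ and $z^i=-\iota_\pt(\omega^i)$. Adjoin the generators $u^i$ to both sides of $\iota_\pt$. The source of $\iota_\pt$ has cohomology $S(\overline{H}(M)[2])$, in which the classes $\omega^i$ are the polynomial generators of degree $0$. So after adjoining the $u^i$ its cohomology is $S(H^{\ge3}(M)[2])$. By Theorem \ref{thm:tensor}(1), the resulting map on cohomology is the algebra map
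\[
\lambda\colon S\big(H^{\ge3}(M)[2]\big)\to H^*(\X_0),\qquad\mu\mapsto\pm\int_\D\Phi^*\mu .
\]
If $\iota_\pt$ is a quasi-isomorphism, then $\lambda$ is an isomorphism. The converse holds when $H^2(M)=0$, since then $r=0$.

By the Cartan--Serre theorem \cite[\S16]{FHT}, $H^*(\X_0)$ is a free graded commutative algebra whose indecomposables are dual to $\pi_j(\X_0)=\pi_{j+2}(M)$, $j\ge1$. The value of $\int_\D\Phi^*\mu$ on a class in $\pi_j(\X_0)$ is, up to sign, the value of $\mu$ on the corresponding class in $\pi_{j+2}(M)$. So $\lambda$ is an isomorphism exactly when
\begin{equation}\label{eq:hur}
H^j(M)\to\Hom(\pi_j(M),\R)
\end{equation}
is bijective for all $j\ge3$. For $j=2$ it is bijective by the Hurewicz theorem.

In terms of the minimal model $(\Lambda Z,d)$ of $M$, the map \eqref{eq:hur} takes a cocycle to its linear part. If it is surjective, the generators can be replaced by cocycles, so $H^*(M)\cong\Lambda Z$. If it is injective, all products of classes of positive degree vanish. Together these force $Z$ to be zero or spanned by one odd element. Conversely, in these two cases $H^2(M)=0$ and \eqref{eq:hur} is bijective.
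\end{proof}

\subsection{The exact range of $J$}

\begin{thm}[Theorem \ref{thmC}]\label{thm:sharp}
The map $J$ is a quasi-isomorphism if and only if $Q=0$ and $M$ has the cohomology of a point or of an odd-dimensional sphere.
\end{thm}

\begin{proof}
Since $J=\cJ\iota$, Theorem \ref{thm:tensor}(2) shows that $J$ is a quasi-isomorphism if and only if $Q=0$ and $\iota$ is a quasi-isomorphism. It remains to show that $\iota$ is a quasi-isomorphism exactly when $M$ is as stated. We abbreviate $C=C(\Omega(M);\Omega(N))$.

Suppose that $\iota$ is a quasi-isomorphism. A point of $N$ gives an augmentation $\cH\to\R$. Since $\iota$ is $\cH$-linear, restriction to that point gives a commutative square
\[
\begin{array}{ccc}
\BAR(C,\cH,\R)&\longrightarrow&\BAR(\cB(f),\cH,\R)\\[2pt]
\downarrow&&\downarrow\\[2pt]
S(\overline{\Omega(M)}[2])&\xrightarrow{\ \iota_\pt\ }&\cB(\pt\to M),
\end{array}
\]
where $\BAR$ is the two-sided bar construction. The top map is a quasi-isomorphism by (F).

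Filter $C$ by the number of factors from $\Omega(M)$. Each graded piece is the tensor product of $\cH$ with a complex, so the left map is a quasi-isomorphism. For the right map, (EZ) gives a quasi-isomorphism from its source to
\[
\big|\,p\mapsto\BAR(R_p,\Omega(N)^{\otimes(p+1)},\R)\,\big| ,
\]
through which the right map factors. For the same filtration on $R_p$, each graded piece is the tensor product of $\Omega(N)^{\otimes(p+1)}$ with a complex. So the $p$-th term maps quasi-isomorphically to $R_p\otimes_{\Omega(N)^{\otimes(p+1)}}\R$, which is the algebra $R_p$ of $\pt\to M$. Hence the right map is a quasi-isomorphism. Thus $\iota_\pt$ is one, and Lemma \ref{lem:point} shows that $M$ is as stated.

Conversely, suppose $M$ is as stated. Then $\Omega(M)$ contains a quasi-isomorphic subalgebra $A$ that equals $\R$, or $\R\oplus\R\mu$ with $\mu$ closed of odd degree. The definitions of $C$, $\cB$ and $\iota$ make sense with $A$ in place of $\Omega(M)$. By (F), applied to the number of tensor factors, this replacement changes neither cohomology.

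Filter both complexes by the number of factors $\mu$. In the associated graded complexes, $f^*\colon A\to\Omega(N)$ is replaced by the trivial map $A\to\R\to\Omega(N)$. The associated graded of $\iota$ is then $\iota_\pt\otimes\mathrm{id}_{\cH}$ followed by a shuffle map. It is a quasi-isomorphism by Lemma \ref{lem:point} and (EZ). By (F), so is $\iota$.
\end{proof}

\end{document}
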